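\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\title{EF$k$X for Additive Goods: Existence for Every Number of Agents, and EF3X for Small Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods is EF$k$X if all envy disappears when any $k$ goods are removed from the envied bundle. For five or more agents with additive valuations, it was open whether complete EF$k$X allocations always exist for any $k$ independent of the number of goods. We settle this question: for every $n$ there is a $k$ such that every additive instance with $n$ agents has a complete EF$k$X allocation. In fact, removing any three goods suffices, provided that they avoid an exceptional set whose size is bounded in terms of $n$. When every good is worth a sufficiently small fraction of the total to every agent, no exceptional set is needed, and an EF3X allocation exists.

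The proof has a step that parallels gap filling, the idea behind He and Tao's counterexample to EFX for additive chores. It uses compactness and gives no explicit bound on $k$.
\end{abstract}

\section{Introduction}

In discrete fair division, a set of indivisible items has to be shared among agents who value them differently. This paper concerns \emph{goods} and additive valuations, and we require every good to be allocated.

An envy-free allocation may not exist, as a single good wanted by two agents shows. The usual response is to disregard part of the envied bundle. If it is enough that \emph{some} good can be disregarded, we obtain EF1, which can always be achieved~\citep{lipton,budish}. If envy must vanish \emph{whichever} good is disregarded, we obtain EFX~\citep{caragiannis}. EFX allocations exist for two agents and for identical valuations~\citep{plaut}, for three additive agents~\citep{three}, and for three types of additive agents~\citep{types}. They can fail to exist for submodular goods~\citep{nonexistence} and for additive chores~\citep{hetao}. The case of additive goods is unresolved from four agents on.

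Akrami, Rezvan, and Seddighin~\citep{ars} introduced a hierarchy below EFX. An allocation is \emph{EF$k$X} if envy vanishes whichever $k$ goods are disregarded. EF2X allocations exist for restricted additive valuations~\citep{ars}, for $(\infty,1)$-bounded valuations~\citep{kaviani}, and for four agents~\citep{four}. For more agents with arbitrary additive valuations, only multiplicative approximations of EF$k$X were known~\citep{fkw,penalized}. The following question was therefore open for every $n\geq5$.

\begin{quote}
Is there any $k$ such that every additive instance with $n$ agents has an EF$k$X allocation?
\end{quote}

A large $k$ does not make the question easy. If a bundle contains $k$ goods that agent $i$ values at zero, then EF$k$X allows $i$ no envy at all toward it. For the same reason, the question is not answered by the existence of partial EFX allocations that leave fewer than $n$ goods unallocated~\citep{charity}. Adding one leftover good to such a bundle may violate EF$k$X.

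\subsection{Our Results}

Our first result concerns instances without large goods. For every $n$ there is a $\delta>0$ such that an EF3X allocation exists whenever no agent values a single good at more than a $\delta$-fraction of her total (Theorem~\ref{thm:small}). Valuations may be equal, nearly equal, or unrelated, and they may take arbitrarily many values. The same statement with EFX in place of EF3X would imply EFX existence for all additive instances (Remark~\ref{rem:efx}).

Our second and main result answers the question above. For every $n$ there is a $k(n)$ such that every additive instance with $n$ agents has an allocation and a set $S$ of at most $k(n)$ goods for which envy vanishes after removing any three goods outside $S$ (Theorem~\ref{thm:main}). This allocation is EF$(k(n)+3)$X. Both proofs use compactness, so we obtain no explicit values for $\delta$ or $k(n)$. Whether one $k$ works for all $n$ remains open.

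One step of the main proof parallels the \emph{gap-filling} idea of He and Tao~\citep{hetao}. In their counterexample, $n-1$ agents each hold a large chore. The remaining agent must make up the difference with small chores, and no way of doing so suits all the agents. They note that this obstruction disappears for goods. In their existence proof for bi-valued chores, they fill gaps until a partial allocation is envy-free and then append a second allocation.

In our proof the roles are reversed. All large goods go to one agent, and the other $n-1$ agents fill the gap with small goods. Either the gap can be filled with goods to spare, or the small goods can be spread so thinly that the holder of the large goods wants none of the other bundles. In the second case her bundle has few goods, so envy toward her is allowed.

\subsection{Related Work}

For approximate EFX, the factor $0.618$ of Amanatidis, Markakis, and Ntokos~\citep{golden} was recently improved by HV~\citep{hv}. Filos-Ratsikas, Kalantzis, and Wang~\citep{fkw} obtain $\frac{k+1}{k+2}$-EF$k$X for $k\geq2$. Their warm-up algorithm, like our proof, first removes valuable goods so that the remaining ones are small. Amanatidis et al.~\citep{penalized} study improved approximations of EF$k$X together with EF1. For additive chores, Qin et al.~\citep{qin} obtain exact EF$k$X when there are at most $2kn$ chores.

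The result closest to Theorem~\ref{thm:small} is due to Gorantla, Marwaha, and Velusamy~\citep{multiset}. They find envy-free allocations when there are many copies of each good, subject to a divisibility condition for groups of identical agents. The number of copies they need depends on the valuations, whereas our $\delta$ depends only on $n$.

We also use several known ideas. Disagreement between agents yields strict envy-freeness in cake cutting~\citep{barbanel,rw}. Divisions into $n-1$ pieces that remain envy-free whichever of $n$ agents leaves were studied by Meunier and Su~\citep{meunier}. Our use of payments comes from fair division with subsidies~\citep{halpern,brustle}.

\section{Preliminaries}

There is a set $N=\{1,\ldots,n\}$ of agents and a finite set $M$ of goods. Agent $i$ has an additive valuation $v_i:2^M\to\mathbb R_{\geq0}$, which we extend linearly to fractional bundles. An \emph{allocation} is a partition $X=(X_1,\ldots,X_n)$ of $M$. The \emph{margin} of $i$ toward $j$ is $v_i(X_i)-v_i(X_j)$. An allocation has \emph{envy at most $e$} if all margins are at least $-e$.

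\begin{definition}[EF$k$X]
An allocation $X$ is \emph{EF$k$X outside $S\subseteq M$} if $v_i(X_i)\geq v_i(X_j\setminus U)$ for all agents $i,j$ and all $U\subseteq X_j\setminus S$ with $|U|=k$. It is \emph{EF$k$X} if this holds with $S=\emptyset$.
\end{definition}

The removed goods may have value zero. An allocation that is EF3X outside $S$ is EF$k$X for every $k\geq|S|+3$.

We need two standard lemmas, which are proved in Appendix~\ref{app}. The first follows~\citep{halpern,brustle}.

\begin{lemma}[Payments]\label{lem:pay}
Suppose $r$ agents hold bundles with envy at most $e$. The bundles can be permuted, giving $(Y_1,\ldots,Y_r)$, so that there are $q_1,\ldots,q_r\in[0,re]$ with $v_i(Y_i)+q_i\geq v_i(Y_j)+q_j$ for all $i,j$.
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
In a fractional allocation of a set $B$, each good can be given entirely to one of its fractional owners so that agent $i$'s value for each bundle changes by at most $n^2\max_{g\in B}v_i(g)$, for every $i$.
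\end{lemma}

\section{EF3X Allocations for Instances with Small Goods}

This section proves our first result and develops the tools for the main theorem.

\begin{theorem}\label{thm:small}
For every $n$ there is a $\delta>0$ such that every instance with $n$ agents satisfying $v_i(g)\leq\delta\, v_i(M)$ for all $i$ and $g$ has an EF3X allocation.
\end{theorem}

\paragraph{Overview.}
Along a subsequence, counterexamples with smaller and smaller goods converge to a divisible cake (Sect.~\ref{sec:cake}). Agents who disagree on this cake can be given positive margins toward each other, and these margins survive rounding (Sect.~\ref{sec:back}). Agents who agree on the cake may still disagree on individual goods. We treat them first.

\subsection{Balancing Agents with Nearly Identical Valuations}

In the next lemma, one bundle may contain arbitrary goods. We make this bundle unenvied, and we reduce all other envy to the scale of the smallest goods of $B$ left in the other bundles.

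\begin{lemma}[Balancing]\label{lem:balance}
For every $r\geq2$ there are $\eta,C>0$ with the following property. Let $r$ agents hold bundles $X_1,\ldots,X_r$ with envy at most $\sigma$, where $\sigma>0$. Let $B\subseteq\bigcup_jX_j$ carry additive prices $p(g)\in(0,\sigma]$ such that $|v_i(g)-p(g)|\leq\eta p(g)$ for all $i$ and $g\in B$. Suppose that
\[
p(X_j\cap B)\geq C\sigma\quad\text{for all }j,\qquad X_j\subseteq B\cup S\quad\text{for all }j\geq2.
\]
Then, by moving goods of $B$ of total price at most $C\sigma$ and permuting the bundles, we can obtain an allocation among these agents that is EF3X outside $S$ and has envy at most $3\sigma$.
\end{lemma}

\begin{proof}
Set
\[
K=2r^2,\quad H=200K,\quad R=7rH,\quad \eta=\frac1{10r(R+1)},\quad C=2H+r(R+1).
\]

\paragraph{One filling step.}
Suppose the current envy is at most $e$. Let $W\subseteq B$ be a set of currently unallocated goods, each of price at most $s$, with
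\begin{equation}\label{eq:step}
r^2e\leq p(W)\leq s/(10\eta).
\end{equation}
We claim that $W$ can be allocated, after permuting the bundles, so that the envy is at most $1.1s$.

Apply Lemma~\ref{lem:pay} and raise all payments equally until they sum to $p(W)$. Hand out the goods of $W$ one at a time, each to a bundle with the largest \emph{deficit} $q_j-p(W_j)$, where $W_j$ is the part of $W$ that bundle $j$ has received. Let $D$ be the largest final deficit. A bundle that received a good has final deficit at least $D-s$. Every other bundle has a nonnegative deficit. The final deficits sum to zero, so if $D>0$, one of them is negative, and then $D<s$. Thus any two final deficits differ by at most $s$. The envy of $i$ toward $j$ is now at most
\[
q_i-q_j+v_i(W_j)-v_i(W_i)\leq s+\eta p(W)\leq1.1s.
\]

\paragraph{Choosing the goods to move.}
Let $s_t=\sigma/1.1^t$ and $B_t=\{g\in B:p(g)\leq s_t\}$. Let $\ell$ be the least $t\geq0$ with $p(B_t)<Hs_t$. It exists because $B_t$ is eventually empty, and $\ell\geq1$ because $p(B)\geq H\sigma$. Call $B_\ell$ the \emph{tail}.

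For $t=\ell-1,\ldots,0$ in this order, choose disjoint \emph{batches} $W^t\subseteq B_t\setminus B_\ell$ with $Ks_t\leq p(W^t)\leq(K+1)s_t$. This is possible because $p(B_t\setminus B_\ell)\geq Hs_t/11$, the batches already chosen have total price at most $10(K+1)s_t$, and $H/11\geq11K+10$. The batches together have price at most $H\sigma$, and so does the tail. Hence each bundle has a \emph{reserve} of further goods from $B$ with price between $R\sigma$ and $(R+1)\sigma$.

\paragraph{Reallocation.}
Remove the batches and reserves from the bundles, and move the tail to $X_1$. Also add to $X_1$ an imaginary good of value $1.21s_\ell$ to everyone. Removing the batches increases envy by at most $2H\sigma$, and moving the tail increases it by at most $4H\sigma$. The reserves and the imaginary good each contribute at most $2\sigma$. The envy is therefore at most $7H\sigma$.

The union of the reserves satisfies \eqref{eq:step} with $s=\sigma$, so allocating it brings the envy down to $1.1\sigma$. Next allocate $W^0,\ldots,W^{\ell-1}$ in this order. Before $W^t$ is allocated, the envy is at most $1.21s_t$, so \eqref{eq:step} holds with $s=s_t$. Afterwards the envy is at most $1.1s_t=1.21s_{t+1}$.

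At the end the envy is at most $1.21s_\ell$. Delete the imaginary good. The bundle that contained it becomes unenvied, and the envy is at most $2.42s_\ell\leq3\sigma$. In every other bundle, each good outside $S$ has price greater than $s_\ell$. Any three such goods are worth more than $3(1-\eta)s_\ell>2.42s_\ell$ to every agent.
\end{proof}

From now on $n\geq2$ is fixed, and $\eta$ is the smallest of the values given by Lemma~\ref{lem:balance} for $2\leq r\leq n$.

\subsection{The Limit Cake}\label{sec:cake}

\begin{definition}
A \emph{fine sequence} is a sequence of $n$-agent instances, indexed by integers $L\to\infty$, each with a partition $M=A\cup G$ such that, for every $i$,
\[
v_i(G)=1,\qquad v_i(A)\leq1,\qquad v_i(g)\leq1/L\quad(g\in G).
\]
\end{definition}

We suppress the index $L$. Asymptotic notation refers to $L\to\infty$, and constants may depend on the sequence. We pass to subsequences freely. In particular, any choice from a fixed finite set of options may be assumed independent of $L$.

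The \emph{size} of a good is $\|g\|=\sum_iv_i(g)$, and the size $\|U\|$ of a set is the sum of the sizes of its goods. The \emph{direction} of $g$ is the point $z(g)=(v_1(g),\ldots,v_n(g))/\|g\|$ of the standard simplex $\Delta$, chosen arbitrarily if $\|g\|=0$. For $U\subseteq G$, let $\nu_U$ be the measure on $\Delta$ that puts mass $\|g\|$ at $z(g)$ for each $g\in U$. Then $v_i(U)=\int z_i\,d\nu_U$.

Each $\nu_G$ has total mass $n$, and $\Delta$ is compact. We may thus assume that $\nu_G$ converges weakly to a measure $\nu$ and that $v_i(A)\to a_i$ for every $i$. Write
\[
\mu_i(f)=\int z_if(z)\,d\nu(z),\qquad\text{so that}\qquad\mu_i(1)=1.
\]
Pointwise statements about functions on $\Delta$ are meant $\nu$-almost everywhere. We use the following terms.
\begin{itemize}
\item Agents $i,j$ have the same \emph{type} if $z_i=z_j$ almost everywhere.
\item Agent $i$ \emph{values} the point $z$ if $z_i>0$. The indicator of these points is $\chi_i$.
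\item A \emph{piece} is a bounded nonnegative measurable function on $\Delta$. It is \emph{clean} for $i$ if it vanishes wherever $z_i=0$. A piece assigned to an agent is called clean if it is clean for her.
\item A good $g$ is \emph{common} for a type $Q$ if $v_i(g)>0$ and $|v_i(g)-v_j(g)|\leq\eta v_j(g)$ for all $i,j\in Q$.
\end{itemize}

\begin{lemma}\label{lem:discrete}
Let $f_1,\ldots,f_q$ be pieces with sum $1$. There are partitions $G=U_1\cup\cdots\cup U_q$ with $v_i(U_t)\to\mu_i(f_t)$ for all $i,t$, and such that, whenever $f_t$ is clean for $i$:
\begin{enumerate}[label=(\alph*)]
\item any subsets $U'\subseteq U_t$ with $v_i(U')=o(1)$ have size $o(1)$;
\item the goods of $U_t$ that are not common for the type of $i$ have total size $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\Delta$ into finitely many cells of diameter at most $\eps$ with $\nu$-null boundaries. For each cell $\Lambda$ we have $\nu_G(\Lambda)\to\nu(\Lambda)$. Goods in $G$ have size at most $n/L$, so those with direction in $\Lambda$ can be split into $q$ sets whose sizes tend to $\int_\Lambda f_t\,d\nu$, for $t=1,\ldots,q$. Letting $\eps\to0$ slowly gives partitions with $\nu_{U_t}\to f_t\nu$ weakly. In particular, the values converge, and
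\begin{equation}\label{eq:closedset}
\limsup\nu_{U_t}(F)\leq\int_Ff_t\,d\nu\qquad\text{for every closed }F\subseteq\Delta.
\end{equation}

Let $f_t$ be clean for $i$, and let $\xi>0$. By \eqref{eq:closedset}, the goods of $U_t$ with $z_i(g)\leq\xi$ have total size at most $\int_{z_i\leq\xi}f_t\,d\nu+o(1)$. This integral tends to zero with $\xi$, so it suffices to consider goods with $z_i(g)\geq\xi$ for a fixed $\xi$. Those in $U'$ have size at most $v_i(U')/\xi$, which proves (a). Those that are not common have directions in the closed set where $z_i\geq\xi$ and $|z_j-z_{j'}|\geq\eta z_{j'}$ for some $j,j'$ of the type of $i$. This set is $\nu$-null, which proves (b).
\end{proof}

\begin{lemma}\label{lem:strict}
There are clean pieces $y_1,\ldots,y_n$ with sum $1$ such that $\mu_i(y_i)>0$ for all $i$, agents of the same type have equal pieces, and $\mu_i(y_i)>\mu_i(y_j)$ whenever $i,j$ have different types.
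\end{lemma}

\begin{proof}
First give agent $i$ the piece $\eps z_i/(\int z_i^2\,d\nu)^{1/2}$, with $\eps>0$ so small that these pieces sum to at most $1$. By Cauchy--Schwarz, $i$ strictly prefers her piece to that of $j$ unless $z_i$ and $z_j$ are proportional. Both have integral $1$, so this happens only within a type. Now divide what remains at each point equally among the agents who value that point. This keeps the pieces clean and decreases no margin.
\end{proof}

\subsection{From the Cake Back to the Goods}\label{sec:back}

The next lemma combines margins between groups of agents with balancing inside each group. It allows margins of order $w$, where $w>0$ may depend on $L$.

\begin{lemma}[Assembly]\label{lem:assembly}
Fix a partition of $N$ into \emph{groups}, each contained in a type. Suppose the instances of a fine sequence have allocations $X$ and sets $S$ with the following properties.
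\begin{enumerate}[label=(\roman*)]
\item If $i,j$ are in different groups, then the margin of $i$ toward $j$ is positive and $\Omega(w)$, or else $\{j\}$ is a group and $X_j\subseteq S$.
\item The envy inside each group is $o(w)$.
\item Each group $\Gamma$ of at least two agents holds a set $B_\Gamma$ of goods that are common for its type and have size $o(w)$ each. For $i,j\in\Gamma$ we have $v_i(X_j\cap B_\Gamma)=\Omega(w)$. All but at most one bundle of $\Gamma$ lie in $B_\Gamma\cup S$. Subsets of $B_\Gamma$ of value $o(w)$ to $\Gamma$ have size $o(w)$.
\end{enumerate}
Then, for all large $L$, there is an allocation that is EF3X outside $S$.
\end{lemma}

\begin{proof}
Choose a positive $\sigma=o(w)$ that bounds the envy in (ii) and the sizes of the goods in (iii). For large $L$, Lemma~\ref{lem:balance} applies to each group $\Gamma$ of at least two agents, with the valuation of one member as the price on $B_\Gamma$. This settles the comparisons inside groups.

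The moved goods have total size $o(w)$, so every bundle changes by $o(w)$ for every agent. Each agent ends with a bundle that she values at most $3\sigma$ less than the modified version of her old bundle. Her utility thus falls by at most $o(w)$, and the positive margins in (i) stay positive. A bundle contained in $S$ imposes no condition.
\end{proof}

A \emph{division} consists of pieces $x_1,\ldots,x_n$ with sum $1$ and a \emph{holder} $h$, who also receives $A$. Agent $i$ values the share of $j$ at $V_i(j)=\mu_i(x_j)$ for $j\neq h$, and at $V_i(h)=\mu_i(x_h)+a_i$ for the holder. In an \emph{open} division, the groups are the types. In a \emph{closed} division, $x_h=0$, and $h$ is separated from her type to form a group by herself.

\begin{definition}
An open or closed division is \emph{robust} if
\begin{itemize}
\item $V_i(i)\geq V_i(j)$ for all $i,j$, with strict inequality when $i,j$ are in different groups;
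\item $\mu_j(x_j)>0$ for all $j$; and
\item at most one piece in each group is not clean.
\end{itemize}
For a closed division, the first two conditions are required only for $j\neq h$.
\end{definition}

\begin{lemma}\label{lem:robust}
If a robust division exists, then for all large $L$ there is an allocation that is EF3X outside $A$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:discrete} to the nonzero pieces among $x_j\chi_j$ and $x_j(1-\chi_j)$, for $j\in N$. Give each agent her resulting sets, and give $A$ to $h$. Let $U_j$ be the set that corresponds to $x_j\chi_j$. In each group $\Gamma$ of at least two agents, let $B_\Gamma$ consist of the common goods in $\bigcup_{j\in\Gamma}U_j$. Move the other goods of this union to the member whose piece is not clean, or to any one member if all pieces are clean. These goods have size $o(1)$ by Lemma~\ref{lem:discrete}(b). Lemma~\ref{lem:assembly} now applies with $w=1$ and $S=A$. The last requirement of (iii) is Lemma~\ref{lem:discrete}(a).
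\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The case $n=1$ is trivial. If the theorem fails for some $n\geq2$, take a counterexample for each $\delta=1/L$. Some agent in it has a nonzero valuation. Replacing every zero valuation by a copy of hers gives another counterexample. After scaling, we have a fine sequence with $A=\emptyset$. The pieces of Lemma~\ref{lem:strict} form a robust open division with any holder, so Lemma~\ref{lem:robust} gives a contradiction.
\end{proof}

\begin{remark}\label{rem:efx}
Strengthening Theorem~\ref{thm:small} to EFX would prove EFX existence in general. Given any instance, add $nm'$ copies of a good that everyone values more than all the original goods together. For large $m'$, all goods are small. An EFX allocation must give each agent exactly $m'$ copies, and deleting them leaves an EFX allocation of the original instance.
\end{remark}

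\section{EF\texorpdfstring{$k$}{k}X Allocations for General Additive Instances}

We now allow goods of any value.

\begin{theorem}\label{thm:main}
For every $n$ there is an integer $k(n)$ such that every additive instance with $n$ agents has an allocation that is EF3X outside a set of at most $k(n)$ goods. In particular, it has an EF$(k(n)+3)$X allocation.
\end{theorem}

The theorem reduces to the following statement.

\begin{proposition}\label{prop:fine}
Every fine sequence contains an instance with an allocation that is EF3X outside $A\cup E$ for some set $E$ of at most $L$ goods.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:fine}]
We use induction on $n$, with $k(1)=0$. Suppose the theorem holds for $n-1$ and fails for $n$. For each $L>k(n-1)$, take an instance in which no exceptional set of at most $(n+1)L$ goods suffices. Let $A$ be the union of the agents' sets of $L$ most valuable goods, so that $|A|\leq nL$, and let $G=M\setminus A$.

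Suppose $v_i(A)\geq v_i(G)$ for some $i$. Give $A$ to $i$ and allocate $G$ to the others by induction. Agent $i$ envies nobody, and adding $A$ to the exceptional set removes all conditions on her bundle. This contradicts the choice of the instance.

Hence $v_i(A)<v_i(G)$ for all $i$. Scale the valuations so that $v_i(G)=1$. Every $g\in G$ then has $v_i(g)\leq v_i(A)/L\leq1/L$. The instances form a fine sequence, and Proposition~\ref{prop:fine} gives a contradiction.
\end{proof}

\paragraph{Overview.}
We prove Proposition~\ref{prop:fine} by cases on the number of types. With at least three types, gap filling always leads to a robust division (Sects.~\ref{sec:gap} and~\ref{sec:three}). With fewer types, the small goods may fill the gap exactly in the limit, leaving no room for rounding. An example consists of two pairs of identical agents, where each pair values its own supply of small goods at twice the value of $A$. This is a goods counterpart of the instance in~\citep{hetao}. For one or two types we therefore compute the gap in the finite instances (Sects.~\ref{sec:one} and~\ref{sec:two}). If it is too close to zero, we change it by adding a small set $E$ to $A$.

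\subsection{Gap Filling}\label{sec:gap}

\begin{definition}
A \emph{gap filling} consists of a holder $h$ and clean pieces $(x_j)_{j\neq h}$ such that $\sum_{j\neq h}x_j\leq1-\eps$ for some $\eps>0$ and, for all $i,j\neq h$,
\[
\mu_i(x_i)\geq a_i,\qquad\mu_i(x_i)\geq\mu_i(x_j),\qquad\mu_h(x_j)\leq a_h.
\]
\end{definition}

\begin{lemma}[Composition]\label{lem:compose}
If a gap filling exists, then a robust open division exists.
\end{lemma}

\begin{proof}
With $x_h=0$ and $A$ given to $h$, nobody envies anybody. Add $\eps y_j$ from Lemma~\ref{lem:strict} to the piece of every agent $j$, including $h$. All margins between different types become positive, and every piece gets positive value for its owner. Divide what remains at each point equally among the agents who value it.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $x_1,\ldots,x_n$ be clean pieces, and put $u_i=\mu_i(x_i)$. Suppose that $u_i\geq\mu_i(x_j)$ and $u_i>a_i$ for all $i,j$. If $\sum_{j\neq h}x_j\leq1$ for some agent $h$ maximizing $a_h/u_h$, then a gap filling exists.
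\end{lemma}

\begin{proof}
Multiply the pieces $(x_j)_{j\neq h}$ by $a_h/u_h<1$. Agent $i\neq h$ keeps value at least $a_i$, and $h$ values every piece at most $a_h$.
\end{proof}

\subsection{At Least Three Types}\label{sec:three}

By Lemmas~\ref{lem:robust} and~\ref{lem:compose}, it suffices to find a robust closed division or a gap filling. Both will be built from the piece
\[
b(z)=\frac1{\#\{\text{agents who value }z\}+\#\{\text{types that do not value }z\}-1}.
\]
Let $\theta_i=\mu_i(b)>0$ and $\rho=\max_ia_i/\theta_i$. Given a holder $h$, call a point \emph{full} if every type other than that of $h$ values it. Counting the agents other than $h$ who value a point gives
\begin{equation}\label{eq:load}
\sum_{j\neq h}b\chi_j=1\ \text{ at full points},\qquad\sum_{j\neq h}b\chi_j\leq1-\frac1n\ \text{ at all other points}.
\end{equation}

\subsubsection{Case \texorpdfstring{$\rho<1$}{rho < 1}}
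By \eqref{eq:load}, Lemma~\ref{lem:scale} applies to the pieces $x_j=b\chi_j$.

\subsubsection{Case \texorpdfstring{$\rho>1$}{rho > 1}}
Choose $h$ with $a_h>\theta_h$. In each type other than that of $h$, give one agent the piece $x_j=b$. Give every other agent $j\neq h$ the piece $x_j=b\chi_j$. By the definition of $b$, these pieces sum to $1$. Put $\omega=1-\eps+\eps y_h$, and define
\[
x'_h=0,\qquad x'_j=\omega x_j+\eps y_j\quad(j\neq h).
\]
These pieces also sum to $1$, and at most one in each type is not clean. For $i,j\neq h$ we have $\mu_i(\omega x_i)=\mu_i(\omega b)\geq\mu_i(\omega x_j)$, and the terms $\eps y_j$ make the comparisons between different types strict. Finally, $\mu_h(x'_j)\leq\theta_h+\eps<a_h$ for small $\eps>0$. Thus $x'$ is a robust closed division.

\subsubsection{Case \texorpdfstring{$\rho=1$}{rho = 1}}
Call agent $i$ \emph{critical} if $a_i=\theta_i$. We obtain a gap filling by perturbing the pieces $b\chi_j$. All perturbations are small enough to keep the pieces nonnegative.

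\paragraph{Sub-case i: every agent values almost every point.}
Here $b=1/(n-1)$, every $\theta_i$ equals $1/(n-1)$, and all pieces are clean. Choose a bounded function $f$ for which the numbers $\phi_i=\mu_i(f)$ are not all equal; for instance, take $f=z_i-z_j$ for agents of different types. Label the agents so that $\phi_1\leq\cdots\leq\phi_n$.

Suppose this can be done with a critical agent $h\notin\{1,n\}$. For small $\tau>0$, let
\[
x_1=b+\tau(\phi_1-f),\qquad x_n=b+\tau(f-\phi_n),\qquad x_j=b\quad(j\neq1,n,h).
\]
Every agent $i$ values each piece at most $\theta_i$, with equality for her own. The pieces sum to $1-\tau(\phi_n-\phi_1)$, so they form a gap filling.

Otherwise $\phi_i\neq\phi_2$ for every critical agent $i$, since $n\geq3$. Let
\[
x_1=b+\tau(n-2)(\phi_2-f),\qquad x_j=b+\tau(f-\phi_2)\quad(j\geq3).
\]
These $n-1$ pieces sum to $1$, and agent $2$ values each of them at $u_2=\theta_2$. Every other agent $i$ weakly prefers her own piece and values it at some $u_i\geq\theta_i$. The last inequality is strict for critical agents, so $u_i>a_i$ for all $i$. Choose $h$ maximizing $a_h/u_h$. Set $x_2=x_h$ if $h\neq2$, and $x_2=x_1$ otherwise. Lemma~\ref{lem:scale} applies.

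\paragraph{Sub-case ii: otherwise.}
There is a set $F$ of positive measure and a nonempty union of types $I\subsetneq N$ such that the points of $F$ are valued by exactly the agents in $I$. For small $\tau,\beta\geq0$, let
\[
x_i=(1-n\tau)b\chi_i+\beta\mathbf 1_F\quad(i\in I),\qquad x_i=(1+\tau)b\chi_i\quad(i\notin I).
\]
We have $\mu_i(x_i)\geq\mu_i(x_j)$ when $i\notin I$ and when $i,j\in I$. For $i\in I$ and $j\notin I$, this inequality is strict at $\tau=\beta=0$ because $x_j$ vanishes on $F$, so it holds for small parameters. The \emph{gain} $\mu_i(x_i)/\theta_i-1$ of agent $i$ is
\[
\beta\mu_i(\mathbf 1_F)/\theta_i-n\tau\quad(i\in I),\qquad\qquad\tau\quad(i\notin I).
\]

We will fix the ratio between $\tau$ and $\beta$ so that all critical agents have positive gain, and take $h$ to be a critical agent with the least gain. For sufficiently small parameters, $u_i=\mu_i(x_i)$ then exceeds $a_i$ for all $i$, and $h$ maximizes $a_h/u_h$. To apply Lemma~\ref{lem:scale}, we still need $\sum_{j\neq h}x_j\leq1$. By \eqref{eq:load}, this holds at points that are not full. At full points it follows from two conditions:
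\begin{enumerate}[label=(\alph*)]
\item $\beta=0$, or the points of $F$ are not full;
\item $\tau=0$, or $I$ contains a type other than that of $h$.
\end{enumerate}
Indeed, (a) removes the terms $\beta\mathbf 1_F$. If $\tau>0$, then (b) shows that at each full point some agent other than $h$ gives up $n\tau b$, which covers all the increases. There are four possibilities.
\begin{itemize}
\item All critical agents are in $I$. Take $\tau=0<\beta$. Then $h\in I$, so $F$ is not full.
\item No critical agent is in $I$. Take $\beta=0<\tau$. Then $h\notin I$, so (b) holds.
\item There are critical agents on both sides, and at least two types lie outside $I$. Take $\beta/\tau$ so large that all gains in $I$ exceed $\tau$. Then $h\notin I$, so (b) holds. Two types do not value $F$, so (a) holds.
\item There are critical agents on both sides, and exactly one type lies outside $I$. Choose $\beta/\tau$ so that the least gain of a critical agent in $I$ is $\tau/2$. Then $h\in I$, so (a) holds. Since $I$ contains at least two types, (b) holds.
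\end{itemize}
This proves Proposition~\ref{prop:fine} for three or more types, with $E=\emptyset$.

\subsection{One Type}\label{sec:one}

Here $\nu$ is concentrated at the center of $\Delta$. Hence there are sets $B^+\subseteq G$ with $\|G\setminus B^+\|=o(1)$, whose goods have positive size and directions tending uniformly to the center. In particular, $|B^+|\geq(1-o(1))L$. Let $E$ consist of the $\lceil\sqrt L\rceil$ goods of largest size in $B^+$. Put
\[
B=B^+\setminus E,\qquad J=G\setminus B,\qquad e=\|E\|/n.
\]
Then $E\subseteq J$ and $\|J\|=o(1)$. For large $L$, every good in $B$ is common, has size $o(e)$, and is worth a constant fraction of its size to each agent. Rescale each valuation by a factor $1+o(1)$ so that $v_i(B)=1$. We have $v_i(E)=e+o(e)$ for all $i$.

Apply Lemma~\ref{lem:pay} to the $n$ bundles $A,J,\emptyset,\ldots,\emptyset$, and let $h$ be the agent who receives $A$. Shift all payments equally so that $\sum_{j\neq h}q_j=1$. The inequalities of the lemma give
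\[
q_j=\frac1{n-1}+o(1)\quad(j\neq h),\qquad -O(1)\leq q_h\leq\frac1{n-1}+o(1).
\]
If $|q_h|<e/2$, move $E$ from the bundle $J$ to the bundle $A$, and transfer a payment of $e$ in the opposite direction. Then subtract $e/(n-1)$ from all payments. The sum $\sum_{j\neq h}q_j$ and the displayed estimates are preserved, the inequalities of Lemma~\ref{lem:pay} hold up to $o(e)$, and now $q_h\leq-e/2$. In either event, $w=|q_h|$ satisfies $e/2\leq w=O(1)$.

\paragraph{Case $q_h<0$.}
Give each agent $j\neq h$ a $q_j$-fraction of $B$. The envy among these agents is $o(w)$, and $h$ has margin at least $w-o(w)$ toward each of them. Let the groups be $\{h\}$ and $N\setminus\{h\}$.

\paragraph{Case $q_h>0$.}
Give each agent $j$ a $(q_j-q_h/n)$-fraction of $B$. These fractions sum to $1$, each is $\Omega(w)$, and the envy is $o(w)$. Let $N$ be a single group.

\medskip
In both cases, round the goods of $B$ by Lemma~\ref{lem:round}. This changes values by $o(w)$. Only the bundle built from $J$ can contain goods outside $B\cup A\cup E$. Lemma~\ref{lem:assembly} applies with $B_\Gamma=B$ and $S=A\cup E$.

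\subsection{Two Types}\label{sec:two}

Let the types be $P$ and $Q$, with $r_P$ and $r_Q$ members. Every definition made for $P$ is also made for $Q$, with the roles exchanged. We write $\mu_P,y_P,z_P$ for the objects shared by the members of $P$.

\paragraph{Splitting the small goods.}
Start from the pieces $f_P=r_Py_P$ and $f_Q=r_Qy_Q$, which sum to $1$. For $0<\xi<1/n$, reset $(f_P,f_Q)$ to $(0,1)$ where $z_P\leq\xi$, and to $(1,0)$ where $z_Q\leq\xi$. The pieces were clean, so this change tends to zero in $L^1(\nu)$ as $\xi\to0$. Fix $\xi$ so small that
\[
\lambda_P:=\frac{\mu_P(f_Q)/r_Q}{\mu_P(f_P)/r_P}<1,\qquad\text{and likewise}\qquad\lambda_Q<1.
\]

Apply Lemma~\ref{lem:discrete} to $f_P,f_Q$. From the set corresponding to $f_P$, remove the goods that are not common for $P$ or have $z_i(g)\leq\xi$ for some $i\in P$. They have size $o(1)$ by Lemma~\ref{lem:discrete}(b) and \eqref{eq:closedset}, and $\Omega(L)$ goods remain. Let $E_P$ be the $\lceil\sqrt L\rceil$ remaining goods of largest size, and let $B_P$ be the rest. The set $J=G\setminus(B_P\cup B_Q)$ has size $o(1)$.

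Let $E$ be whichever of $E_P,E_Q$ has the larger size, and put $e=\|E\|$. Every good of $B_P\cup B_Q$ has size $o(e)$. All members of one of the two types value $E$ at $\Omega(e)$.

Let $Y_P$ be the fractional bundle containing a $1/r_P$-fraction of each good in $B_P$. Rescale the valuations, by factors of order $1$, so that for $i\in P$,
\[
v_i(Y_P)=1,\qquad v_i(Y_Q)=\lambda_P+o(1).
\]
Finally, put $\kappa_P=(1-1/r_P)\lambda_P$.

\paragraph{The two gaps.}
For $(s_P,s_Q)\in[0,1]^2$, define
\[
Z=J+s_PY_P+s_QY_Q,\qquad t_P=\max_{i\in P}v_i(Z).
\]
We want to divide $G$ into $Z$, together with $r_P-1$ bundles $t_PY_P$ and $r_Q-1$ bundles $t_QY_Q$. This requires
\begin{equation}\label{eq:clear}
s_P+(r_P-1)t_P=r_P,\qquad s_Q+(r_Q-1)t_Q=r_Q.
\end{equation}
The first equation is equivalent to
\[
s_P=1-(1-1/r_P)\max_{i\in P}v_i(J+s_QY_Q).
\]
For large $L$, its right side is a continuous function of $s_Q$ with values in $[0,1]$. The second equation is symmetric, so \eqref{eq:clear} has a solution by Brouwer's theorem. It satisfies
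\begin{equation}\label{eq:limit}
s_P=1-\kappa_Ps_Q+o(1)=\Omega(1),\qquad t_P=s_P+\lambda_Ps_Q+o(1),
\end{equation}
and likewise for $Q$. Define the \emph{gap} of $P$ as $\gamma_P=t_P-\max_{i\in P}v_i(A)$, and let $w=\max\{|\gamma_P|,|\gamma_Q|\}$.

\begin{proposition}\label{prop:gap}
After passing to a subsequence, and possibly replacing $(A,J)$ by $(A\cup E,J\setminus E)$ and solving \eqref{eq:clear} again, we have $w=\Omega(e)$.
\end{proposition}

\begin{proof}
Otherwise both gaps are $o(e)$, both before and after the replacement. The replacement does not decrease the value of $A$ for any agent, and it increases this value by $\Omega(e)$ for all members of one type. Hence neither $t_P$ nor $t_Q$ decreases by more than $o(e)$, and one of them increases by $\Omega(e)$. By \eqref{eq:clear}, neither $s_P$ nor $s_Q$ increases by more than $o(e)$. Since $J$ shrinks, no value $v_i(Z)$ increases by more than $o(e)$. This contradicts the increase of $t_P$ or $t_Q$.
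\end{proof}

We work with the sets $A,J$ given by this proposition. Thus $w=O(1)$, and each good in $B_P\cup B_Q$ has size $o(w)$. Name the types so that $\gamma_P\leq\gamma_Q$, and assume that $\gamma_P/w$ converges. The holder $h$ is a member of $P$ who values $A$ the most.

\paragraph{The bundles of $Q$.}
We take $\tau Y_P$ out of $Z$ for the use of $P$, where $\tau=O(w)$ is nonnegative and will be chosen below. Put
\[
s'_P=s_P-\tau,\qquad s'_Q=s_Q+\kappa_Q\tau,\qquad Z'=J+s'_PY_P+s'_QY_Q,\qquad t'_Q=t_Q-\lambda_Q\tau/r_Q.
\]
Give $Z'$ to a member of $Q$ who attains the maximum in $t_Q$, and give $t'_QY_Q$ to each other member. By \eqref{eq:clear}, this uses exactly $B_Q$. For $i\in Q$ we have $v_i(Z')=v_i(Z)-\lambda_Q\tau/r_Q+o(w)$. So every member of $Q$ has utility $t'_Q+o(w)$, and the envy inside $Q$ is $o(w)$. For the other type,
\begin{equation}\label{eq:Z}
\max_{i\in P}v_i(Z')=t_P-d\tau+o(w),\qquad\text{where }d=1-\lambda_P\kappa_Q\in[1/r_Q,1].
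\end{equation}

Each member of $P\setminus\{h\}$ will receive a bundle $t'_PY_P$. We now choose $\tau$ and $t'_P$, using a sufficiently small constant $\eps>0$.

\paragraph{Case $\lim\gamma_P/w<0$.}
The holder receives only $A$. The groups are $\{h\}$, $Q$, and $P\setminus\{h\}$ if this set is nonempty. If $r_P=1$, take $\tau=0$ and $t'_P=t_P$. Otherwise take
\[
\tau=\eps w,\qquad t'_P=t_P+\tau/(r_P-1).
\]
This uses exactly $B_P$, and $s'_P=\Omega(1)$ for small $\eps$. Since $v_h(A)=t_P+|\gamma_P|$, the holder has margin $\Omega(w)$ toward $Z'$ and toward the bundles $t'_PY_P$. By \eqref{eq:Z}, the other members of $P$ have margin $\Omega(w)$ toward $Z'$. They do not envy each other.

\paragraph{Case $\lim\gamma_P/w\geq0$.}
Now $\gamma_Q=w$ and $-o(w)\leq\gamma_P\leq w$ for large $L$. The groups are $P$ and $Q$. Put
\[
\tau_0=\frac{\gamma_P}{1+r_Pd},\qquad\tau=\tau_0+\eps w,\qquad t'_P=t_P-d\tau_0+\frac{\eps w}{r_P},\qquad\pi=\gamma_P-d\tau_0+\frac{\eps w}{r_P}.
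\]
The holder receives $A+\pi Y_P$. Both $\tau$ and $\pi$ are positive and $\Omega(w)$. By \eqref{eq:clear}, $s'_P+(r_P-1)t'_P+\pi=r_P$, so exactly $B_P$ is used.

We check that $s'_P=\Omega(1)$. Equations \eqref{eq:limit} give $ds_P=t_P-\lambda_P+o(1)$, and then \eqref{eq:clear} gives
\[
(1+r_Pd)s_P=t_P+r_P(1-\lambda_P)+o(1).
\]
Since $\gamma_P\leq t_P$, the difference $s_P-\tau_0$ is bounded below by a positive constant that does not depend on $\eps$.

Every member of $P$ has utility exactly $t'_P$, and there is no envy inside $P$, by the choice of $h$. By \eqref{eq:Z}, their margins toward $Z'$ are at least $\eps w(d+1/r_P)-o(w)$. The margin of a member of $Q$ toward the holder is at least
\[
\gamma_Q-\lambda_Q(\pi+\tau/r_Q)-o(w).
\]
Here $\pi+\tau/r_Q\leq\pi+d\tau\leq\gamma_P+2\eps w\leq(1+2\eps)w$. As $\gamma_Q=w$ and $\lambda_Q<1$, this margin is $\Omega(w)$ for small $\eps$.

\paragraph{The remaining comparisons.}
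In both cases it remains to check the margins of $P$ toward the bundles $t'_QY_Q$, and of $Q$ toward the bundles $t'_PY_P$. We have
\[
t'_P=s'_P+\lambda_Ps'_Q+O(\eps)+o(1),\qquad t'_Q=s'_Q+\lambda_Qs'_P+o(1).
\]
In particular, $t'_P$ and $t'_Q$ are $\Omega(1)$. Up to $o(1)$, the two margins are at least
\begin{align*}
t'_P-\lambda_Pt'_Q&=(1-\lambda_P\lambda_Q)s'_P+O(\eps)+o(1),\\
t'_Q-\lambda_Qt'_P&=(1-\lambda_P\lambda_Q)s'_Q+O(\eps)+o(1).
\end{align*}
For small $\eps$, both are $\Omega(1)$, and hence $\Omega(w)$.

Apply Lemma~\ref{lem:round} separately to $B_P$ and $B_Q$. This changes values by $o(w)$, so conditions (i) and (ii) of Lemma~\ref{lem:assembly} hold with $S=A\cup E$. For (iii), let $B_\Gamma$ consist of the goods of $B_P$ held by $\Gamma$ if $\Gamma\subseteq P$, and let $B_\Gamma=B_Q$ if $\Gamma=Q$. In a group of at least two agents, every bundle has value $\Omega(w)$ from $B_\Gamma$, and only the bundle obtained from $Z'$ can contain goods outside $B_\Gamma\cup S$. By the choice of $\xi$, each good of $B_\Gamma$ is worth a constant fraction of its size to the members of $\Gamma$. Thus Lemma~\ref{lem:assembly} applies.

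This covers every number of types, and completes the proofs of Proposition~\ref{prop:fine} and Theorem~\ref{thm:main}.

\section{Open Problems}

The main remaining question is whether $k$ can be chosen independently of $n$. EF2X existence for five agents and EFX existence for four agents also remain open. Theorem~\ref{thm:small} shows that a counterexample to EF3X must contain a good of substantial value to some agent.

Our proof gives no explicit bound on $k(n)$. A polynomial bound, together with an efficient algorithm, would be a natural next step.

Finally, we do not know whether Theorem~\ref{thm:main} holds for additive chores. There EFX can fail for four agents~\citep{hetao}, and it would be interesting to know whether EF2X can fail as well.

\appendix
\section{Proofs of Lemmas~\ref{lem:pay} and~\ref{lem:round}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Assign the bundles so as to maximize $\sum_iv_i(Y_i)$. This minimizes the sum of the nonnegative numbers $d_i=\max_jv_i(Y_j)-v_i(Y_i)$. Comparison with the original assignment gives $\sum_id_i\leq re$.

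Give the arc $(i,j)$ weight $v_i(Y_j)-v_i(Y_i)$. By optimality, no cycle has positive weight. Let $q_i$ be the largest weight of a path starting at $i$, where the empty path is allowed. Then $0\leq q_i\leq\sum_jd_j\leq re$, and $q_i\geq v_i(Y_j)-v_i(Y_i)+q_j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Consider the fractional allocations of $B$ whose support lies in that of the given allocation and that preserve all $n^2$ values of agents for bundles. They form a nonempty polytope defined by nonnegativity and $|B|+n^2$ equations. A vertex has at most $|B|+n^2$ positive coordinates, so it splits at most $n^2$ goods. Give each split good to any one of its owners.
\end{proof}

\end{document}
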